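\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\LP}{L_{\mathrm P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\title{SRPT is heavy-traffic optimal in the $M/G/k$ queue\\ for every job size distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the $M/G/k$ queue under the shortest remaining processing time (SRPT) policy. We prove that its mean response time is asymptotically optimal as the traffic intensity $\rho$ tends to one, assuming only that job sizes have a finite mean. Earlier proofs do not cover the infinite-variance Pareto distributions common in computer systems. Our bounds are explicit and uniform over size distributions. If $L$ is the mean number of jobs and $\LP$ is its value for one server that is $k$ times as fast, then $L\le \LP+1400\,k^{3/2}\LP^{2/3}$. We also prove that $L\le \LP+2k\rho+4\sqrt k\log\frac1{1-\rho}$, where the previous coefficient of the logarithm was of order $k$. Hence SRPT is within a factor $O(\sqrt k)$ of optimal at every load, and within a factor $3+o(1)$ in the Halfin--Whitt and non-degenerate slowdown regimes.

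The proofs share some ingredients with the comparison method that Gamarnik and Goldberg, and Li and Goldberg, developed for first-come-first-served queues. We give an artificial job to a server that would be idle, and control its lifetime through a one-dimensional process examined on dyadic scales.
\end{abstract}

\section{Introduction.}

With one server, SRPT minimizes the number of jobs present at every instant (Schrage \cite{Sch}). With $k\ge2$ servers it does not. Finishing short jobs first can leave a few long jobs and several idle servers. Against adversarial arrivals, every online policy loses an unbounded factor in mean response time (Leonardi and Raz \cite{LR}). For Poisson arrivals and i.i.d.\ sizes, that is, for the $M/G/k$ queue, the optimal policy is unknown.

A key result is due to Grosof, Scully and Harchol-Balter \cite{GSH}. They compared the $k$-server system with the \emph{pooled} system, in which one server of speed $k$ runs SRPT. Let $L$ and $\LP$ be the mean numbers of jobs in the two systems. No $k$-server policy does better than $\LP$. They proved that $L/\LP\to1$ as $\rho\uparrow1$ if the size $S$ is bounded or has a tail of upper Matuszewska index below $-2$. Later work \cite{SGH,Scu,GSHS,HS} extended the comparison to other models and sharpened it to
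\begin{equation}\label{old}
L\le \LP+C(k-1)\log\frac1{1-\rho},
\end{equation}
with $C$ an absolute constant. This gives heavy-traffic optimality when $\LP$ grows faster than the logarithm, which those papers verify under the condition $\E[S^2\log^+S]<\infty$.

Less is known away from this limit, and Grosof \cite{Gro} posed the analysis of SRPT at medium load as an open problem. Wang and Grosof \cite{WG} have since improved the lower bounds for general policies. Grosof and Hurtado-Lange \cite{GH} have shown that SRPT is not exactly optimal.

A separate line of work concerns first-come-first-served (FCFS) queues. Gamarnik and Goldberg \cite{GG} gave artificial jobs to servers that would otherwise idle, and showed that this can only lengthen the queue. The modified queue is the supremum of a one-dimensional process with linear drift. Li and Goldberg \cite{LG} estimated that supremum on dyadic time scales, and obtained explicit bounds of order $\frac1{1-\rho}$ for any number of servers. Hong \cite{Hong} greatly reduced the constants for light tails by removing one server from the modified system. These papers do not consider size-based scheduling.

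\subsubsection*{Why is infinite variance different?}
For Pareto sizes with index $\alpha\in(1,2)$, the pooled system is so efficient that $\LP$ is itself of order $\log\frac1{1-\rho}$ \cite{BG,LWZ}. The error term in \eqref{old} is then as large as the main term, and \eqref{old} only shows that SRPT is within a factor $O(k)$ of optimal. The error arises because each of about $\log\frac1{1-\rho}$ size scales is charged for $k-1$ jobs, as it can be in the worst case. To do better one must show that randomness prevents this worst case on almost all scales. The question matters in practice, since measured computing workloads have very heavy tails \cite{HB}.

\subsubsection*{Summary of state-of-the-art.}
To our knowledge, \eqref{old} is the best bound available for general $k$, $\rho$ and $S$. It has remained open whether SRPT, or any other policy, attains the pooled benchmark in heavy traffic for all size distributions.

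\subsection{Our contribution.}
We prove that SRPT does, with an explicit rate that does not depend on the size distribution. We also reduce the coefficient of the logarithm in \eqref{old} from order $k$ to order $\sqrt k$.

As in \cite{GG,LG}, we add artificial jobs, use pathwise monotonicity, and reduce to a one-dimensional process studied scale by scale. Artificial jobs play a different role here. Under SRPT, large jobs live on the capacity that small jobs leave unused, so we cannot afford to fill all of it. We add a \emph{single} artificial job. If two servers are idle, this job can occupy at most one of them. We show that there are very many choices of its size and arrival time for which it is still present. Since arrivals are Poisson, it follows that one idle server is far more likely than two. The gap between $L$ and $\LP$ is controlled by the probability of the latter event.

\subsection{Outline of paper.}
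Section~\ref{sec:main} states the results and discusses their limitations. Section~\ref{sec:proof} gives an outline of the proof, followed by the proof itself. Section~\ref{sec:conc} lists open questions. The longer arguments are in the technical appendix, Section~\ref{sec:app}.

\section{Main results.}\label{sec:main}

\subsection{Notation.}
There are $k\ge2$ servers of unit speed. Jobs arrive as a Poisson process of rate $\lambda$. Their sizes are i.i.d.\ copies of $S>0$, with distribution function $F$ and tail $\bar F$. We assume only that
\[
\rho:=\lambda\E[S]/k\in(0,1),\qquad\text{and we write}\qquad J:=\log\frac1{1-\rho}.
\]
Preemption is free, and a job uses at most one server at a time. SRPT serves the $k$ jobs of least remaining size, or all jobs if there are fewer. Ties are broken by arrival time.

Start the system empty. Under SRPT the expected number of jobs at time $t$ is nondecreasing in $t$, by Lemma~\ref{lem:comp} below. Its limit $L$ is the steady-state mean. Define $\LP$ in the same way for the pooled system. Let $L^*$ be the infimum, over all $k$-server policies, of the lower limit of the time-averaged expected number of jobs. By Little's law, dividing these quantities by $\lambda$ gives mean response times.

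The pooled server can imitate any $k$-server schedule, and SRPT is pathwise optimal for it \cite{Sch}. Also, every job stays for at least its size. Hence
\begin{equation}\label{lower}
L\ge L^*\ge\max(\LP,\,k\rho).
\end{equation}

\subsection{Main results.}

\begin{theorem}[Heavy-traffic bound]\label{thm:ht}
For all $k$, $\lambda$ and $S$ as above,
\[
L\le \LP+1400\,k^{3/2}\,\LP^{2/3},
\qquad\text{and hence}\qquad
\frac{L}{L^*}\le 1+\frac{1800\,k^{3/2}}{J^{1/3}} .
\]
\end{theorem}

\begin{theorem}[Many-server bound]\label{thm:ms}
For all $k$, $\lambda$ and $S$ as above,
\[
L\le \LP+2k\rho+4\sqrt k\,J,
\qquad\text{and hence}\qquad
\frac{L}{L^*}\le 3+\min\Big(8\sqrt k,\ \frac{4J}{\rho\sqrt k}\Big).
\]
\end{theorem}

\subsection{Additional implications of main results.}
The first corollary answers the question raised in the introduction. It is immediate from Theorem~\ref{thm:ht}.

\begin{corollary}[Optimality for every size distribution]
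For fixed $k$, both $L/\LP$ and $L/L^*$ tend to $1$ as $\rho\uparrow1$, uniformly over all size distributions with finite mean.
\end{corollary}

For Pareto sizes the proof gives a much smaller error, and identifies the optimal cost to leading order.

\begin{corollary}[Pareto sizes]\label{cor:par}
Fix $k$ and $\alpha\in(1,2)$, and let $\bar F(x)=x^{-\alpha}$ for $x\ge1$. As $\rho\uparrow1$, both $L$ and $L^*$ equal
\[
\frac{1}{\alpha(2-\alpha)}\log\frac1{1-\rho}+O\Big(\log\log\frac1{1-\rho}\Big).
\]
\end{corollary}

The last corollary is immediate from Theorem~\ref{thm:ms}. It covers the Halfin--Whitt regime $1-\rho\asymp k^{-1/2}$ and the non-degenerate slowdown regime $1-\rho\asymp k^{-1}$. In these regimes \eqref{old} gives a ratio of order $\log k$.

\begin{corollary}[Many-server regimes]
If $k\to\infty$ and $J=o(\rho\sqrt k)$, then $\limsup L/L^*\le3$. The size distribution may vary arbitrarily with $k$.
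\end{corollary}

\subsection{Additional discussion of prefactors and scope.}
The constant $1400$ has not been optimized, and Theorem~\ref{thm:ht} is not useful numerically. Its content is that the error is of lower order than $\LP$ for every $S$. Theorem~\ref{thm:ms} has small constants, but it improves on \eqref{old} only when $k$ is not too small. Neither theorem shows that SRPT is within an absolute constant of optimal for all $k$, $\rho$ and $S$ at once. Poisson arrivals and known sizes are both used in an essential way.

\section{Proof of our main results.}\label{sec:proof}

\subsection{High-level outline.}
\begin{enumerate}
\item Show that extra jobs never reduce the number in system, and that one extra job raises it by at most one.
\item Bound $L-\LP$ by an integral whose integrand vanishes unless two servers are free of small jobs.
\item Insert an artificial job, and obtain an inequality for the number of idle servers in terms of that job's lifetime.
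\item Use the trivial bound on the lifetime to get fluctuations of order $\sqrt k$.
\item Bound the lifetime by first passage times of a one-dimensional process, and deduce that two idle servers are rare.
\item Combine these estimates.
\end{enumerate}

\subsection{Proof of Theorems \ref{thm:ht} and \ref{thm:ms}.}
For $r>0$ put
\[
a(r)=k-\lambda\E[S;S\le r],\qquad \bar a(r)=k-\lambda\E[\min(S,r)],\qquad \sigma^2(r)=\lambda\E[S^2;S\le r].
\]
Thus $a(r)$ is the capacity left over by jobs of size at most $r$. It is right-continuous and decreases from $k$ to $k(1-\rho)$. Also put
\[
\ell(r)=\log\frac{k}{a(r)},\qquad H(r)=\frac12\int_0^{2r}\frac{\sigma^2(w)}{w^2a(w)}\,dw,
\]
and let $\pi$ be the Stieltjes measure of the nondecreasing function $1/a$. The function $\ell$ increases from $0$ to $J$. Fubini's theorem and the definitions give
\begin{equation}\label{abar}
\frac{\bar a(r)}r=\int_r^\infty\frac{a(w)}{w^2}\,dw,\qquad a(r)-\bar a(r)=\lambda r\bar F(r).
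\end{equation}

\subsubsection{Step 1: Compare systems with different inputs.}
A single-server relative of the second assertion below appears in Banerjee, Budhiraja and Puha \cite{BBP}. The proof is in Section~\ref{app:comp}.

\begin{lemma}\label{lem:comp}
Consider two SRPT systems with the same number of servers (possibly one), both empty at some time. Suppose that from then on the second receives all jobs of the first, together with an arbitrary locally finite set of extra jobs. Then the second always holds at least as many jobs as the first. If there is only one extra job, the second never holds more than one job in excess of the first.
\end{lemma}

Let $\Pi$ be the Poisson process of pairs (arrival time, size) on the whole time axis. Let $\cQ^v$ be the $k$-server SRPT system that receives only the jobs of size at most $v$. When its work exceeds $(k-1)v$, all servers are busy, so the work has negative drift and bounded jumps. From any lower level, the system empties within a bounded time with probability bounded away from zero. Its busy periods therefore have exponential moments.

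We take the stationary version of $\cQ^v$ driven by $\Pi$. It is empty at arbitrarily early times. Its number of jobs $N^v(t)$ and its work $W^v(t)$ have finite moments of all orders. Let $Y^v(t)=(k-N^v(t))^+$ be its number of idle servers. We omit $t$ when $t=0$. Conservation of work gives $\E[Y^v]=a(v)$. A bounded time interval contains finitely many arrivals, so exchanging two increasing limits gives
\begin{equation}\label{trunc}
L=\lim_{M\to\infty}\E[N^M].
\end{equation}
The same holds for the pooled system.

We use Lemma~\ref{lem:comp} mostly in the following form. Take any $k$-server SRPT system that receives all jobs of $\Pi$ of size at most $u$, and is empty at arbitrarily early times. Its jobs of \emph{remaining} size at most $u$ have priority over all others. They form an SRPT system of their own, in which larger jobs appear as extra arrivals on reaching remaining size $u$. Hence
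\begin{equation}\label{sub}
\#\{\text{jobs of remaining size at most }u\text{ at time }t\}\ \ge\ N^u(t).
\end{equation}

\subsubsection{Step 2: Express the gap through idle servers.}
Suppose that $S$ is bounded and the system is stationary. Let $I_r$ be the number of servers not working on a job of remaining size at most $r$. For $v\le r$ we have $I_r\le I_v\le Y^v$, by \eqref{sub}. The next lemma rests on the work decomposition of Scully, Grosof and Harchol-Balter \cite{SGH}, and \eqref{pool} is a form of the classical single-server formula \cite{SM}. We give a self-contained proof in Section~\ref{app:gap}.

\begin{lemma}\label{lem:gap}
For every $S$,
\begin{equation}\label{pool}
\LP=\frac12\int_0^\infty\frac{\sigma^2(r)+\lambda r^2\bar F(r)}{r^2a(r)}\,dr<\infty,
\qquad\text{and}\qquad \frac J2\le H(\infty)\le \LP .
\end{equation}
If $S$ is bounded, then $\E[I_r]=\bar a(r)$ and
\begin{equation}\label{gap}
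L-\LP\le k\rho+\int_0^\infty\!\!\int_{(v,\infty)}\frac{\E[I_r(I_v-1)]}{r}\,\pi(dr)\,dv .
\end{equation}
\end{lemma}

The integrand in \eqref{gap} vanishes unless $Y^v\ge2$.

\subsubsection{Step 3: Insert an artificial job.}
Fix $v$. Add to the input of $\cQ^v$ one job of size $s\le v$ arriving at time $-t<0$. Say that $(t,s)$ \emph{survives} if this job is still present at time $0$. Define the random variable
\[
R_v=\lambda\int_{(0,v]}\int_0^\infty\one\{(t,s)\text{ survives}\}\,dt\,F(ds).
\]
The following inequality is in the spirit of the Stein--Chen method \cite{BHJ}.

\begin{lemma}\label{lem:mecke}
We have $R_v\ge k-a(v)$. For every nonincreasing $f:\{0,1,2,\dots\}\to[0,\infty)$,
\[
\E[N^vf(N^v)]\ge\E[R_v\,f(N^v+1)].
\]
\end{lemma}

\begin{proof}
The pair $(t,s)$ survives whenever $t<s$, which gives the first claim. For the second we use the Mecke formula \cite[Theorem 4.1]{LP}. It states that a Poisson process $\Pi$ with intensity $\mu$ satisfies
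\[
\E\sum_{z\in\Pi}g(z,\Pi)=\int\E\, g(z,\Pi+\delta_z)\,\mu(dz)\qquad\text{for all measurable }g\ge0.
\]
Take $g(z,\Pi)=f(N^v)\one\{z\text{ is in }\cQ^v\text{ at time }0\}$. The left side is $\E[N^vf(N^v)]$. On the right, adding $z$ raises $N^v$ by at most one, by Lemma~\ref{lem:comp}, and $f$ is nonincreasing.
\end{proof}

\subsubsection{Step 4: Fluctuations of order $\sqrt k$.}

\begin{lemma}\label{lem:sqrt}
If $S$ is bounded and $v<r$, then
\[
\E[I_r(I_v-1)]\le\bar a(r)\,a(v)+\sqrt k\,\bar a(r)\big(\ell(r)-\ell(v)\big)+3\sqrt k\,a(r).
\]
\end{lemma}

\begin{proof}
Write $Y=Y^v$, $a=a(v)$ and $B(y)=\E[Y;Y\ge y]\le a$. For an integer $1\le y<k$, apply Lemma~\ref{lem:mecke} with $f(n)=(k-n)\one\{n\le k-y\}$. This gives
\[
(k-y)B(y)\ge(k-a)\,\E[Y-1;Y\ge y+1]\ge(k-a)\frac y{y+1}B(y+1).
\]
Let $y_0=\lceil a+2\sqrt k\rceil$. For $y_0\le y<k$ we obtain
\[
B(y+1)\le\Big(1-\frac2{\sqrt k}\Big)\Big(1+\frac1{2\sqrt k}\Big)B(y)\le\Big(1-\frac1{\sqrt k}\Big)B(y).
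\]
For $y\ge k$ we have $B(y+1)=0$. Taking $m=\lfloor\sqrt k(\ell(r)-\ell(v))\rfloor$, we get
\[
\E[Y(Y-y_0-m)^+]=\sum_{j\ge1}B(y_0+m+j)\le a\sqrt k\,e^{-(m+1)/\sqrt k}\le\sqrt k\,a(r).
\]
Since $I_r\le I_v\le Y$,
\[
I_r(I_v-1)\le(y_0+m-1)I_r+Y(Y-y_0-m)^+ .
\]
Take expectations, and use $y_0-1\le a+2\sqrt k$ and $\E[I_r]=\bar a(r)\le a(r)$.
\end{proof}

\subsubsection{Step 5: Two idle servers are rare.}
The artificial job can advance only on capacity that much smaller jobs leave unused. That capacity is bounded by a one-dimensional process with linear drift. In Section~\ref{app:life} we study its first passage times on all dyadic scales, and prove the following.

\begin{lemma}\label{lem:life}
Suppose that $\ell(v)>0$, and let $A=\ell(v)^2/(28000\,kH(v))$. Then $A\le\ell(v)$ and
\[
\pr\big(N^v<k,\ R_v<A\big)\le e^{-2\ell(v)} .
\]
\end{lemma}

\begin{lemma}\label{lem:two}
If $\ell(v)\ge340k\sqrt{H(v)}>0$, then
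\[
\E[Y^v(Y^v-1)]\le\eta(v)\,a(v),\qquad\text{where}\quad \eta(v):=\frac{2(340k)^2H(v)}{\ell(v)^2}.
\]
\end{lemma}

\begin{proof}
Write $Y=Y^v$, $a=a(v)$ and $\beta=\E[Y(Y-1)]$. The hypothesis gives $A\ge4k$. Apply Lemma~\ref{lem:mecke} with $f(n)=((k-n)^+)^2$. The left side is at most $k\E[Y^2]=k(\beta+a)$. The variable $f(N^v+1)=((Y-1)^+)^2$ lies between $Y(Y-1)/2$ and $k^2$, and vanishes when $N^v\ge k$. So Lemma~\ref{lem:life} gives
\[
k(\beta+a)\ge\tfrac12A\beta-Ak^2e^{-2\ell(v)} .
\]
Since $A\le e^{\ell(v)}$ and $ke^{-\ell(v)}=a$, we have $Ak^2e^{-2\ell(v)}\le ka$. Since $A\ge4k$, it follows that $A\beta/4\le2ka$. Finally, $8k/A\le\eta(v)$.
\end{proof}

\subsubsection{Step 6: Combine the estimates.}
For $v_0\in(0,\infty]$ let $D(v_0)=\int\min(1,v_0/r)\,d\ell(r)$. Then $D(\infty)=J$, and for finite $v_0$,
\begin{equation}\label{D}
D(v_0)=\int_{v_0}^\infty\frac{v_0}{w^2}\,\ell(w)\,dw .
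\end{equation}

\begin{lemma}\label{lem:master}
Let $S$ be arbitrary. Suppose that the hypothesis of Lemma~\ref{lem:two} holds for all finite $v\ge v_0$. Then
\begin{equation}\label{master}
L-\LP\le2k\rho+4\sqrt k\,D(v_0)+\int_{v_0}^\infty\eta(v)\int_v^\infty\frac{a(v)-a(w)}{w^2a(w)}\,dw\,dv .
\end{equation}
\end{lemma}

\begin{proof}
First let $S$ be bounded, and split the outer integral in \eqref{gap} at $v_0$.

For $v<v_0$ we integrate the three terms of Lemma~\ref{lem:sqrt}. By \eqref{abar} and Fubini's theorem, for any measurable $\varphi\ge0$,
\begin{equation}\label{fub}
\int_{(v,\infty)}\frac{\bar a(r)}r\varphi(r)\,\pi(dr)=\int_v^\infty\frac{a(w)}{w^2}\int_{(v,w]}\varphi(r)\,\pi(dr)\,dw .
\end{equation}
Note that $a(w)\pi((v,w])=1-a(w)/a(v)\le1$.
\begin{itemize}
\item For $\varphi=a(v)$, the value of \eqref{fub} is $(a(v)-\bar a(v))/v=\lambda\bar F(v)$. So the first term contributes at most $\lambda\E[S]=k\rho$.
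\item For $\varphi(r)=\ell(r)-\ell(v)$, the value of \eqref{fub} is at most
\[
\int_v^\infty\frac{\ell(w)-\ell(v)}{w^2}\,dw=\int_{(v,\infty)}\frac{d\ell(r)}r .
\]
So the second term contributes at most $\sqrt k\,D(v_0)$.
\item We have $a(r)\pi(dr)\le d\ell(r)$ as measures, because $1-x\le\log(1/x)$ at each atom. So the third term contributes at most $3\sqrt k\,D(v_0)$.
\end{itemize}

For $v\ge v_0$ we use $I_r(I_v-1)\le Y^v(Y^v-1)$, Lemma~\ref{lem:two}, and the identity
\[
a(v)\int_{(v,\infty)}\frac{\pi(dr)}r=\int_v^\infty\frac{a(v)-a(w)}{w^2a(w)}\,dw .
\]
This proves \eqref{master} for bounded $S$.

For general $S$, apply the same argument to the model in which jobs larger than $M$ are deleted. There $a(r)$ becomes $a(\min(r,M))$, so only $v<M$ contributes to \eqref{gap}. For such $v$ the system $\cQ^v$ is unchanged, and Lemma~\ref{lem:two} applies with the original $\eta(v)$. The truncation does not increase $\LP$, $\rho$, $D(v_0)$ or the inner integral in \eqref{master}. Now let $M\to\infty$ and use \eqref{trunc}.
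\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ms}]
Take $v_0=\infty$ in Lemma~\ref{lem:master}. The bound on $L/L^*$ follows from \eqref{lower} and $J\le2\LP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ht}]
If $\LP<1$, the first claim follows from Theorem~\ref{thm:ms} and $\rho\le J\le2\LP$. So let $\LP\ge1$, and put $j_0=340k\LP^{2/3}$. If $J\le j_0$, the claim again follows from Theorem~\ref{thm:ms}.

Otherwise let $v_0=\min\{v:\ell(v)\ge j_0\}\in(0,\infty)$. Since $H\le\LP$, Lemma~\ref{lem:master} applies, and $\eta(v)\le2\LP^{-1/3}$ for $v\ge v_0$. We have $\int_0^w(a(v)-a(w))\,dv=\sigma^2(w)$. Hence the last term of \eqref{master} is at most
\[
2\LP^{-1/3}\cdot2H(\infty)\le4\LP^{2/3}.
\]
Next, $\ell(v_0-)\le j_0$, and $a(v_0-)-a(w)\le\sigma^2(w)/v_0$ for $w\ge v_0$. Apply Jensen's inequality to \eqref{D}, with the probability density $v_0/w^2$:
\[
D(v_0)\le j_0+\log\Big(1+\int_{v_0}^\infty\frac{\sigma^2(w)}{w^2a(w)}\,dw\Big)\le j_0+\log(1+2\LP)\le j_0+2\LP^{2/3}.
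\]
Therefore
\[
L-\LP\le2k+\big(1360k^{3/2}+8\sqrt k+4\big)\LP^{2/3}\le1400\,k^{3/2}\LP^{2/3}.
\]
The bound on $L/L^*$ follows from $L^*\ge\LP\ge J/2$ and $1400\cdot2^{1/3}<1800$.
\end{proof}

\section{Conclusion and future research directions.}\label{sec:conc}
We have shown that, with Poisson arrivals, the cost of dividing one fast SRPT server into $k$ slow ones is of lower order in heavy traffic, whatever the size distribution. Several questions remain.
\begin{itemize}
\item Is $L/L^*$ bounded by an absolute constant? If not, what is its worst-case growth in $k$? We prove only $O(\sqrt k)$.
\item Can the exponent $2/3$ in Theorem~\ref{thm:ht} be lowered? Can the factor $3$ in the many-server regimes be replaced by $1$?
\item Is the Gittins policy heavy-traffic optimal without moment conditions when sizes are unknown? Our proof does not apply, since Lemma~\ref{lem:comp} is specific to SRPT.
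\item Does the result hold for renewal arrivals? A substitute for the Mecke formula would be needed.
\end{itemize}

\section{Technical appendix.}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:comp}.}\label{app:comp}
List the remaining sizes in decreasing order $x^{(1)}\ge x^{(2)}\ge\cdots$, padded with zeros. Write $x\preceq y$ if $x^{(m)}\le y^{(m)}$ for all $m$. Equivalently, $n_x(u)\le n_y(u)$ for all $u\ge0$, where $n_x(u)$ counts the entries exceeding $u$. Let $\Theta$ be the map that deletes the largest entry. Then $\Theta y\preceq x$ is equivalent to $n_y\le n_x+1$.

In the absence of arrivals, the $m$th largest job starts when the $(m+k)$th largest finishes, and then runs to completion. So after time $t$ the state is $T_tx$, where
\[
(T_tx)^{(m)}=\min\Big(x^{(m)},\ \Big(\sum_{j\ge0}x^{(m+jk)}-t\Big)^+\Big).
\]
The map $T_t$ preserves $\preceq$ and commutes with $\Theta$. It therefore preserves both relations $x\preceq y$ and $\Theta y\preceq x$. A common arrival adds the same function to $n_x$ and $n_y$, so it also preserves both.

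An extra arrival to $y$ preserves $x\preceq y$. If $y=x$ just before it, then both relations hold just after it. Evaluating $n_x$ and $n_y$ at $u=0$ gives both claims. \qed

\subsection{Proof of Lemma \ref{lem:gap}.}\label{app:gap}
Let $S$ be bounded. Write the stationary remaining sizes in increasing order $x_1\le\dots\le x_N$, and set $x_j=\infty$ for $j>N$. Then $I_r=\#\{j\le k:x_j>r\}$. While in service, each job passes at unit speed through every remaining size below its original size. Rate conservation therefore gives, for measurable $g\ge0$,
\begin{equation}\label{occ}
\E\sum_{j\le\min(k,N)}g(x_j)=\lambda\int_0^\infty g(r)\bar F(r)\,dr .
\end{equation}
In particular, $\E[I_r]=\bar a(r)$ and $\E[\min(k,N)]=k\rho$. Also, for fixed $r$, almost surely no job in service has remaining size exactly $r$.

\emph{An identity for the gap.} Let $V_r=\sum_ix_i\one\{x_i\le r\}$, so that $N=\int_0^\infty V_r\,r^{-2}dr$. Put
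\[
h(x)=\int_x^\infty\frac{dr}{r^2a(r)},\qquad
\Phi=\int_0^\infty\frac{V_r^2}{r^2a(r)}\,dr=\sum_{i,j\le N}x_ix_j\,h(\max(x_i,x_j)).
\]
The variable $\Phi$ is at most a constant times $N^2$, so it is integrable. Between arrivals, service preserves the order of the $x_i$, and $\Phi$ is absolutely continuous, including at departures. Serving job $j$ changes $\Phi$ at rate
\[
-2\int_{x_j}^\infty\frac{V_r}{r^2a(r)}\,dr+\frac1{a(x_j)}+2\sum_{i<j}\frac{x_i}{x_ja(x_j)} .
\]
Summed over the jobs in service, the first terms give $-2\int(k-I_r)V_r\,r^{-2}a(r)^{-1}dr$. Arrivals change $\Phi$ at expected rate
\[
\int_0^\infty\frac{2(k-a(r))V_r+\sigma^2(r)}{r^2a(r)}\,dr .
\]
The total expected rate is zero in steady state. Using \eqref{occ} with $g=1/a$, we obtain
\begin{equation}\label{ident}
L=\frac12\int_0^\infty\frac{\sigma^2(r)+\lambda r^2\bar F(r)}{r^2a(r)}\,dr
+\E\int_0^\infty\frac{I_rV_r}{r^2a(r)}\,dr+\E\sum_{i<j\le\min(k,N)}\frac{x_i}{x_ja(x_j)} .
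\end{equation}

\emph{The pooled system.} For one server of speed $k$, the same computation gives \eqref{ident} without its last two terms. Indeed, $V_r$ is then drained at rate $k$ whenever it is positive, and only job $1$ is served. This is the formula for $\LP$ in \eqref{pool}. It extends to unbounded $S$ by monotone convergence. The integral is at most $\lambda\E[S]/(k(1-\rho))$, and it is clearly at least $H(\infty)$. Finally,
\[
2H(\infty)=\lambda\E[S^2h(S)]\ge\lambda\E\Big[\frac S{a(S)}\Big]=\int\frac{-da(r)}{a(r)}\ge J,
\]
where at atoms we use $x-1\ge\log x$.

\emph{Proof of \eqref{gap}.} We have $I_rV_r=\sum_{i<j\le k}x_i\one\{x_i\le r<x_j\}$. So $L-\LP$ is the expected sum, over pairs $i<j\le k$ with $i\le N$, of
\[
x_i\Big(\int_{x_i}^{x_j}\frac{dr}{r^2a(r)}+\frac1{x_ja(x_j)}\Big)
=\frac1k+\int_{(0,x_j]}\min\Big(1,\frac{x_i}r\Big)\pi(dr).
\]
The equality is an integration by parts. It also holds when $x_j=\infty$, with $1/(x_ja(x_j))$ read as zero.

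There are at most $k\min(k,N)$ such pairs, so the terms $1/k$ contribute at most $k\rho$. For the rest, write
\[
\min(1,x_i/r)=\frac1r\int_0^r\one\{x_i>v\}\,dv .
\]
For fixed $v<r$, the number of pairs $i<j\le k$ with $x_i>v$ and $x_j\ge r$ is almost surely at most $I_r(I_v-1)$. Fubini's theorem now gives \eqref{gap}. \qed

\subsection{Proof of Lemma \ref{lem:life}.}\label{app:life}

\emph{Reduction to a one-dimensional process.} For $u>0$ and $t\ge0$, let
\[
X_u(t)=kt-\big(\text{total size of the jobs of size at most $u$ arriving in }[-t,0]\big).
\]
This is a L\'evy process with no upward jumps and mean slope $a(u)>0$. It is nonincreasing in $u$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we have $\E e^{\vartheta X_u(t)}\le e^{t\psi_u(\vartheta)}$ for $\vartheta\ge0$, where
\[
\psi_u(\vartheta)=a(u)\vartheta+\tfrac12\sigma^2(u)\vartheta^2 .
\]

Suppose that $N^v<k$. Let $u<s\le v$, and suppose that $(t,s)$ does not survive. Then the artificial job spent time $s-u$ in service during $[-t,0]$ with remaining size above $u$. At those times fewer than $k$ jobs had remaining size at most $u$. By \eqref{sub}, $\cQ^u$ then had an idle server. The balance of work in $\cQ^u$ gives
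\[
s-u\le\int_{-t}^0Y^u(t')\,dt'=X_u(t)+W^u(0)-W^u(-t)\le X_u(t)+(k-1)u .
\]
In the last step we used $N^u\le N^v\le k-1$. Hence, on the event $\{N^v<k\}$,
\begin{equation}\label{surv}
(t,s)\text{ survives whenever }X_u(t)<s-ku .
\end{equation}

\emph{Dyadic scales.} For integers $i\le0$ define
\[
y_i=2^iv,\qquad u_i=\frac{y_i}{4k},\qquad \lambda_i=\lambda\pr(y_{i-1}<S\le y_i),\qquad
\tau_i=\inf\Big\{t:X_{u_i}(t)\ge\frac{y_i}4\Big\}.
\]
If $y_{i-1}<s\le y_i$, then $s>u_i$ and $s-ku_i>y_i/4$. So \eqref{surv} shows that
\begin{equation}\label{Rlow}
R_v\ge\underline R:=\sum_{i\le0}\lambda_i\tau_i\qquad\text{on }\{N^v<k\}.
\end{equation}

Let $\mathcal F_t$ be generated by the arrivals in $[-t,0]$. Each $\tau_i$ is a finite stopping time. Up to time $\tau_{i-1}$ we have $X_{u_i}\le X_{u_{i-1}}\le y_i/8$. Hence $\tau_i\ge\tau_{i-1}$, and $X_{u_i}$ rises by at least $y_i/8$ between these two times. If $\psi_{u_i}(\vartheta)\le q$, then $\exp(\vartheta X_{u_i}(t)-qt)$ is a positive supermartingale. Optional stopping gives
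\begin{equation}\label{mart}
\E\big[e^{-q\tau_i}\mid\mathcal F_{\tau_{i-1}}\big]\le e^{-\vartheta y_i/8}.
\end{equation}

\emph{Selecting good scales.} Write $\ell=\ell(v)$ and $H=H(v)$, and put
\[
\ell_i=\ell(y_i)-\ell(y_{i-1}),\qquad G_i=\frac{\sigma^2(y_i)}{y_i\,a(y_i)} .
\]
Then $\sum_i\ell_i=\ell$. The integral of $\sigma^2(w)/(w^2a(w))$ over $(y_i,2y_i]$ is at least $G_i/2$, so $\sum_iG_i\le4H$.

The jobs with size in $(y_{i-1},y_i]$ bring work at rate $(e^{\ell_i}-1)a(y_i)$. Therefore
\begin{equation}\label{load}
e^{\ell_i}-1\le\frac{\lambda_iy_i}{a(y_i)}\qquad\text{and}\qquad \ell_i\le e^{\ell_i}-1\le2G_i .
\end{equation}
In particular, $\kappa:=8H/\ell\ge1$. Call $i$ \emph{good} if $G_i<\kappa\ell_i$. The other indices satisfy $\sum\ell_i\le4H/\kappa=\ell/2$. Hence
\begin{equation}\label{good}
\sum_{i\text{ good}}\ell_i\ge\ell/2 .
\end{equation}

\emph{The estimate on a good scale.} We have
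\[
a(u_i)\le a(y_i)+\frac{\sigma^2(y_i)}{u_i}=(1+4kG_i)\,a(y_i),\qquad
\sigma^2(u_i)\le G_i\,y_i\,a(y_i).
\]
Put $\theta=3500k\kappa$ and $\vartheta_i=48\ell_i/y_i$. For good $i$, using $k\ge2$ and $\kappa\ge1$,
\begin{align*}
\frac{y_i\,\psi_{u_i}(\vartheta_i)}{a(y_i)}
&\le48\ell_i(1+4kG_i)+1152\,\ell_i^2G_i\\
&\le48\ell_i+192k\kappa\,\ell_i^2+1152\kappa\,\ell_i^3
\ \le\ \theta\Big(\ell_i+\frac{\ell_i^2}2+\frac{\ell_i^3}6\Big)\ \le\ \theta\,(e^{\ell_i}-1).
\end{align*}
By \eqref{load}, this gives $\psi_{u_i}(\vartheta_i)\le\theta\lambda_i$. So \eqref{mart} holds with $q=\theta\lambda_i$ and right side $e^{-6\ell_i}$.

\emph{Conclusion.} Take a finite set of good indices, and condition successively, starting from the largest. Then let the set increase to all good indices. By \eqref{good},
\[
\E e^{-\theta\underline R}\le\exp\Big(-6\sum_{i\text{ good}}\ell_i\Big)\le e^{-3\ell}.
\]
The number $A$ in the statement equals $\ell/\theta$, which is at most $\ell$. Markov's inequality gives $\pr(\underline R<A)\le e^{\theta A-3\ell}=e^{-2\ell}$. Together with \eqref{Rlow}, this proves the lemma. \qed

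\subsection{Proof of Corollary \ref{cor:par}.}
Constants below depend only on $k$ and $\alpha$. For $w\ge1$, direct computation gives
\[
a(w)=k(1-\rho+\rho w^{1-\alpha}),\qquad
\ell'(w)=\frac{(\alpha-1)k\rho w^{-\alpha}}{a(w)}\le\frac{\alpha-1}w,
\]
\[
\frac{\sigma^2(w)}{w^2a(w)}=\frac{1-w^{\alpha-2}}{2-\alpha}\,\ell'(w),\qquad
\frac{\lambda\bar F(w)}{a(w)}=\frac{\ell'(w)}\alpha .
\]
The range $w<1$ contributes $O(1)$ to \eqref{pool}, and $\int_1^\infty w^{\alpha-2}\ell'(w)\,dw=O(1)$. Hence $\LP=J/(\alpha(2-\alpha))+O(1)$.

For $w\ge v\ge1$ we have $a(w)\ge(v/w)^{\alpha-1}a(v)$ and $a(v)-a(w)\le k\rho v^{1-\alpha}$. These give
\[
H(v)\le\frac{\ell(v)+1}{2(2-\alpha)},\qquad
\int_v^\infty\frac{a(v)-a(w)}{w^2a(w)}\,dw\le\frac{\ell'(v)}{(\alpha-1)(2-\alpha)} .
\]
So there are constants $c\ge1$ and $C$ such that, whenever $\ell(v)\ge c$, Lemma~\ref{lem:two} applies with $\eta(v)\le C/\ell(v)$. For $J>c$ choose $v_0$ with $\ell(v_0)=c$. Since $\ell(w)\le c+\log(w/v_0)$ for $w\ge v_0$, \eqref{D} gives $D(v_0)\le c+1$. Lemma~\ref{lem:master} now yields
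\[
L-\LP=O\Big(1+\int_{v_0}^\infty\frac{\ell'(v)}{\ell(v)}\,dv\Big)=O(1+\log J).
\]
Since $\LP\le L^*\le L$, the corollary follows. \qed

\end{document}
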